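\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Curves of bi-degree $(2,2)$, tangent fibres and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rohn, a nonsingular curve of bi-degree $(2,2)$ in
$\PP^1\times\PP^1$ becomes symmetric after an automorphism of one factor.
We prove this in a few lines and in every characteristic, by moving one
vertical and one horizontal tangent to infinity. The same argument produces
all symmetrizations. Rohn's normal form and the corresponding results for
real curves and for curves with a node or a cusp are deduced from it.
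\end{abstract}

\maketitle

\section*{Motivation and History}

A ruled quartic surface whose singular locus consists of two skew double
lines is given by a nonsingular curve $E$ of bi-degree $(2,2)$ in the product
of these lines. K.~Rohn \cite{Rohn} showed that the two lines can be
identified in such a way that $E$ is symmetric. His equations for the string
models of such surfaces rest on this fact.

The result also belongs to the theory of $(2,2)$ correspondences, where it is
attributed to A.~Cayley \cite{Cay}; see \cite[Proposition 2.11]{DR}. In that
approach one compares the two quartics which define the branch points of the
two projections of $E$. These have the same invariants (G.~Frobenius
\cite{Fro}), and one is a linear transform of the other. For canonical forms
of $E$ and parametrizations by elliptic functions we refer to \cite{BZ}.

The shortest complete proof known to us is that of I.~Polo-Blanco,
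M.~van der Put and J.~Top \cite[Theorem 4.1]{PPT}. They give $E$ the structure
of an elliptic curve and list its automorphisms of order two. The two
projections are then recognized as the quotients by involutions
$e\mapsto -e-a_i$, $i=1,2$. A solution of $2c=a_1+a_2$ on $E$ yields a third
involution, which conjugates the first two and descends to the required map
between the lines.

\medskip

The aim of this note is a proof which needs neither the genus and the group
law of $E$ nor the invariants of a quartic. It uses two facts: a binary form
of positive degree has a zero, and a curve has only one tangent at a
nonsingular point. Once a vertical and a horizontal tangent are placed at
infinity, the equation of $E$ is a polynomial in $xy$ plus a linear form
$bx+cy$, and a scaling makes it symmetric. Section~1 contains the whole
proof. Sections 2--4 are complements, which show that the information on the
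symmetrizations obtained in \cite{PPT} from the group law can be recovered as
well. The classification of ruled quartic surfaces, which is the other subject
of \cite{PPT}, is not treated here.

Adapting the coordinates to ramified fibres is a familiar device. Megyesi,
Sottile and Theobald \cite{MST} use the ramified fibres of one projection to
find normal forms for $(2,2)$ curves. The point here is to take exactly one
ramified fibre of each projection. The symmetric equation at which we arrive
is also known, namely as the invariant curve of the Somos-4 map (see
\cite{Hone}). We have not seen Rohn's theorem proved in this way. However, we
could consult only a small part of the classical literature on $(2,2)$
correspondences and binodal quartics, and equation \eqref{five} below may well
occur there.

\section{The symmetric form of a nonsingular curve}

Let $K$ be an algebraically closed field of any characteristic. Throughout,
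$E\subset\PP^1\times\PP^1$ is defined by an irreducible bi-homogeneous form
$F$ of bi-degree $(2,2)$. In inhomogeneous coordinates we write
\[
F=\sum_{0\le i,j\le 2}a_{ij}x^iy^j=A(x)y^2+B(x)y+C(x).
\]
The restriction of $F$ to the fibre $x=\infty$ is the coefficient of $x^2$,
and its restriction to $y=\infty$ is the coefficient of $y^2$. Since $F$ is
irreducible, $E$ contains no fibre.

We regard $\Delta_1=B^2-4AC$ as a binary form of degree 4. Its zeros are the
$p\in\PP^1$ for which the fibre $x=p$ meets $E$ in a single point, with
multiplicity two. Interchanging the roles of $x$ and $y$ defines $\Delta_2$.
A curve is \emph{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$.

\begin{theorem}[K.~Rohn]\label{rohn}
If $E$ is nonsingular, then $(f\times 1)(E)$ is symmetric for some
automorphism $f$ of $\PP^1$.
\end{theorem}

\begin{proof}
We may change the coordinates on both factors: if $(g\times h)(E)$ is
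symmetric, then so is its image $(h^{-1}g\times 1)(E)$ under
$h^{-1}\times h^{-1}$.

Choose a zero $p$ of $\Delta_1$ and a zero $q$ of $\Delta_2$. The fibres $x=p$
and $y=q$ are tangent to $E$, at points $P=(p,v)$ and $Q=(u,q)$ respectively,
and meet $E$ nowhere else. If $(p,q)$ were on $E$, it would be equal to both
$P$ and $Q$, and $E$ would have two tangents there. Hence $u\ne p$ and
$v\ne q$, and we can choose the coordinates such that
\[
P=(\infty,0),\qquad Q=(0,\infty).
\]
Now the coefficient of $x^2$ in $F$ is a nonzero multiple of $y^2$, and the
coefficient of $y^2$ is a nonzero multiple of $x^2$. Thus, up to a constant
factor,
\begin{equation}\label{five}
F=x^2y^2+axy+bx+cy+d .
\end{equation}
In the local coordinates $\xi=1/x$ and $y$ at $P$, the equation
$\xi^2F(1/\xi,y)$ of $E$ has linear part $b\xi$. Since $P$ is a nonsingular
point, $b\ne0$. In the same way $Q$ gives $c\neq0$. In the coordinates $X=bx$,
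$Y=cy$ the equation reads
\[
\Bigl(\frac{XY}{bc}\Bigr)^2+a\,\frac{XY}{bc}+X+Y+d=0,
\]
and this is symmetric.
\end{proof}

\section{All symmetrizations and Rohn's normal form}

From now on the characteristic of $K$ is not 2, and $E$ is allowed to be
singular. Let $\Sigma$ be the set of automorphisms $f$ of $\PP^1$ for which
$(f\times1)(E)$ is symmetric. Let $R_1$ be the set of $p\in\PP^1$ such that
the fibre $x=p$ is tangent to $E$ at a nonsingular point. The set $R_2$ is
defined in the same way by the fibres $y=q$.

\begin{observation}\label{simple}
$R_i$ is the set of simple zeros of $\Delta_i$. The curve $E$ is nonsingular
if and only if $R_i$ has four elements.
\end{observation}

\begin{proof}
Take $i=1$. Move a given zero of $\Delta_1$ to $0$ and the point of $E$ above
it to $(0,0)$. Then $a_{00}=a_{01}=0$, $a_{02}\ne0$ and
$\Delta_1\equiv-4a_{02}a_{10}x \bmod x^2$. So the zero is simple if and only
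if $a_{10}\ne0$, that is, if and only if the point is nonsingular. The second
statement follows, since every singular point lies above a zero of $\Delta_1$.
\end{proof}

\begin{proposition}\label{all}
Every $f\in\Sigma$ maps $R_1$ onto $R_2$. For any $p\in R_1$ and $q\in R_2$
there is exactly one $f\in\Sigma$ with $f(p)=q$.
\end{proposition}

\begin{proof}
As in \cite{PPT}, we note that $f\in\Sigma$ means that the involution
$\iota_f(x,y)=(f^{-1}(y),f(x))$ preserves $E$. This involution interchanges
the fibres $x=p$ and $y=f(p)$. Hence $f(R_1)=R_2$.

Let $p\in R_1$ and $q\in R_2$ be given. The proof of Theorem~\ref{rohn} uses
nonsingularity only at $P$ and $Q$. It therefore leads to \eqref{five} with
$bc\ne0$, and $f(x)=bx/c$ is an element of $\Sigma$ with $f(p)=q$.

Conversely, let $f\in\Sigma$ satisfy $f(p)=q$. Then $\iota_f(P)=Q$, so $f$
fixes $0$ and $\infty$ and has the form $f(x)=\lambda x$. The irreducible
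polynomials $F(x/\lambda,y)$ and $F(y/\lambda,x)$ define the same curve and
have the same coefficient of $x^2y^2$. Thus they are equal, and $\lambda=b/c$.
\end{proof}

\begin{corollary}[Rohn's normal form]\label{normal}
If $E$ is nonsingular, then $\Sigma$ has four elements, and in suitable
coordinates
\[
F=a_1(x^2y^2+1)+a_2(x^2+y^2)+2a_3xy\quad\text{with } a_1a_2\ne0 .
\]
\end{corollary}

\begin{proof}
The first statement follows from Observation~\ref{simple} and
Proposition~\ref{all}. By the proof of Theorem~\ref{rohn} we may suppose that
$F(x,y)=F(y,x)$. Then $1\in\Sigma$ and $R_1=R_2$. Take $f\in\Sigma$ with
$f\ne1$. By Proposition~\ref{all}, $f$ permutes the four points of $R_1$ and
fixes none of them. Hence $f$ has order 2 or 4. After one and the same change
of coordinate on both factors, $f(x)=\zeta x$ with $\zeta=-1$ or $\zeta^2=-1$.

The map $\iota_1\iota_f:(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ preserves $E$, and
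either this map or its square is $(x,y)\mapsto(-x,-y)$. Thus
$F(-x,-y)=\pm F(x,y)$. The minus sign would give the reducible form
$(x+y)(a_{10}+a_{21}xy)$. Therefore
\[
F=a_{22}x^2y^2+a_{20}(x^2+y^2)+a_{11}xy+a_{00}.
\]
If $a_{22}$, $a_{20}$ or $a_{00}$ were zero, then $E$ would be singular at
$(\infty,\infty)$, $(\infty,0)$ or $(0,0)$ respectively. Finally, replace
$(x,y)$ by $(tx,ty)$ with $t^4=a_{00}/a_{22}$.
\end{proof}

\section{Curves over the real numbers}

Let $K=\CC$ and let $F$ have real coefficients. We write $r_i$ for the number
of real points of $R_i$. The next result is obtained in \cite[\S4]{PPT} from
the structure of the group $E(\RR)$, under the assumption
$E(\RR)\ne\emptyset$. We do not need this assumption.

\begin{proposition}\label{real}
Let $E$ be nonsingular. Then $\Sigma$ contains a real automorphism if and only
if $r_1=r_2$. If $r_1\ne r_2$, then $\{r_1,r_2\}=\{0,4\}$.
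\end{proposition}

\begin{proof}
A real $f\in\Sigma$ gives $r_1=r_2$, since $f(R_1)=R_2$. Complex conjugation
acts on $\Sigma$. If $p\in R_1$ and $q\in R_2$ are real, then the unique
$f\in\Sigma$ with $f(p)=q$ is equal to its conjugate and so is real. This
settles the case $r_1r_2\neq0$.

For the other cases, take any $f\in\Sigma$ and represent $f^{-1}$ by
$g\in\mathrm{SL}_2(\CC)$. Interchanging $x$ and $y$ multiplies the
bi-homogeneous form $F(gx,y)$ by $\pm1$. The sign is $+$, for otherwise the
form would vanish on the diagonal and be reducible. Comparing its two
discriminants, one finds
\begin{equation}\label{disc}
\Delta_1\circ g=\Delta_2 .
\end{equation}
In particular the real quartics $\Delta_1$ and $\Delta_2$ have the same
discriminant. The discriminant of a real quartic with distinct zeros is
negative precisely when two of the zeros are real and two are not. So $r_1=2$
if and only if $r_2=2$, and only the case $r_1=r_2=0$ remains.

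In this case $\Delta_1$ and $\Delta_2$ are definite. They have the same sign
$\varepsilon$, since each of them is positive if and only if
$E(\RR)\ne\emptyset$. To a factorization
\[
\varepsilon\Delta_i=(\alpha x^2+\beta x+\gamma)(\alpha'x^2+\beta'x+\gamma')
\]
over $\CC$ we attach the number
$\theta=2\alpha\gamma'+2\alpha'\gamma-\beta\beta'$. For given $i$ it depends
only on the partition of $R_i$ into two pairs. Up to sign it is the polar form
of the discriminant of a quadratic form, and so it is invariant under
$\mathrm{SL}_2(\CC)$. By \eqref{disc}, $f$ maps each partition of $R_1$ to a
partition of $R_2$ with the same $\theta$. Write
\[
\varepsilon\Delta_i=k(x-z)(x-\bar z)(x-w)(x-\bar w),\quad
s=|z-w|^2,\quad t=|z-\bar w|^2 ,
\]
so that $k,s,t>0$. The partitions which pair $z$ with $\bar z$, $w$, $\bar w$
have
\[
\theta=k(s+t),\qquad k(s-2t),\qquad k(t-2s),
\]
respectively. Thus the partition into conjugate pairs is the one with the
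largest $\theta$, and $f$ maps conjugate pairs to conjugate pairs. It follows
that $f$ and $\bar f$ agree on the four points of $R_1$. Hence $f$ is real.
\end{proof}

\section{Curves with a node or a cusp}

The field $K$ is again algebraically closed of characteristic $\ne2$. In
\cite{PPT} the singular irreducible curves are treated by means of the groups
$\mathbb{G}_m$ and $\mathbb{G}_a$. Here it suffices to see that $R_1$ and
$R_2$ are not empty.

\begin{corollary}
Let $E$ be irreducible and singular. Then either $E$ has one node and $\Sigma$
has two elements, or $E$ has one cusp and $\Sigma$ has one element. If $K=\CC$
and $F$ is real, then $\Sigma$ contains a real automorphism if and only if
$r_1=r_2$.
\end{corollary}

\begin{proof}
By Gauss's lemma, $F$ is irreducible in $K(x)[y]$. Hence $\Delta_1$ is not a
square. By Observation~\ref{simple} it has a multiple zero, and so the
multiplicities of its zeros are $2,1,1$ or $3,1$. The only singular point of
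$E$ lies above the multiple zero. Move this point to $(0,0)$. Then
$A(0)\neq0$, and $E$ has the local equation $(2Ay+B)^2=\Delta_1(x)$. This is a
node in the first case and a cusp in the second. The same applies to
$\Delta_2$. Thus $R_1$ and $R_2$ both have two elements for a node and one
element for a cusp, and Proposition~\ref{all} gives the size of $\Sigma$.

For real $F$, the first paragraph of the proof of Proposition~\ref{real}
applies without change. It leaves only the case $r_1=r_2=0$. Then $R_1$ and
$R_2$ are conjugate pairs, and $E$ has a node $(m,n)$, which is real because
it is the only singular point. Any $f\in\Sigma$ satisfies $f(R_1)=R_2$, and
also $f(m)=n$ since $\iota_f$ fixes the node. So $f$ and $\bar f$ agree on the
three points of $R_1\cup\{m\}$, and $f$ is real.
\end{proof}

\end{document}
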